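# A strictly more massive pure theory bounds the continuous random field Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the quenched generating functional of the continuous random field Ising model (RFIM), on the lattice, by that of a pure one-component $\varphi^4$ theory with a strictly larger squared mass. The bound is uniform in the volume and holds in every dimension for arbitrarily weak Gaussian disorder. Averaged correlations therefore decay exponentially at the critical point of the pure system and in an interval beyond it. We prove the same for Ising spins, so that any Gaussian random field strictly lowers the critical temperature. We also tighten the known $\mathbb Z_2\times\mathcal O(k-1)$ bounds on the moments of the partition function, and show that the transverse replica fields never order.

*Introduction* – The RFIM is the simplest ferromagnet in which frozen impurities couple to the order parameter. On a finite set $\Lambda\subset\mathbb Z^d$ its Boltzmann weight is

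$$\exp\Big[\beta\sum_{\{x,y\}:\,x\sim y}S_xS_y+\sum_x (h_x+j_x)S_x\Big],\qquad S_x=\pm1, \tag{1}$$

where $j$ is a source and the $h_x$ are independent and identically distributed. Their average is denoted by $\mathbb E$.

Imry and Ma [1] predicted that weak disorder destroys order in $d=2$ but not in $d\ge3$. The first prediction was proved in Ref. [2], and exponential decay in $d=2$ in Refs. [3]. The second was proved in Refs. [4], and for continuous spins in Ref. [5]. For Ising spins in $d\geq3$, order survives at any temperature below the pure critical one if the disorder is weak enough [6]. In the opposite direction, correlations decay exponentially at strong disorder (see Ref. [7]). Ding, Song and Sun [8] proved that they also do so throughout the high-temperature phase of the pure model. These results leave open whether a weak field moves the critical point at all when $d\ge3$.

Heymans, Svaiter, Svaiter and Macêdo [9] proposed to restrict the transition of the continuous model by bounding it with theories without disorder. They bounded each integer moment $\mathbb E[Z^k]$ and inferred a transition of the type $\mathbb Z_2\times\mathcal O(k-1)\to\mathcal O(k-2)$. Here we bound the quenched generating functional itself, by a theory that lies strictly further from order than the pure one.

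We use the lattice action with Dirichlet boundary conditions,

$$S(\varphi)=\sum_{x\in\Lambda}\Big[\tfrac12\varphi_x(-\Delta+m_0^2)\varphi_x+\tfrac{\lambda_0}{4!}\varphi_x^4\Big]=\sum_xV(\varphi_x)-\sum_{\{x,y\}:\,x\sim y}\varphi_x\varphi_y . \tag{2}$$

Thus $V'(\varphi)=\lambda\varphi^3+a\varphi$, with $\lambda=\lambda_0/6$ and $a=m_0^2+2d$. Set

$$Z(j,h)=\int[d\varphi]\,e^{-S(\varphi)+(h+j,\varphi)},\qquad W(j,h)=\ln Z(j,h). \tag{3}$$

We write $\langle\cdot\rangle_f$ for the expectation in total field $f$, and $M_x(f)=\langle\varphi_x\rangle_f$. A superscript $\delta$ means that $m_0^2$ is replaced by $m_0^2+\delta$.

Besides the Griffiths and FKG inequalities, we use the following result [8,10,11]. For ferromagnetic Ising and $\varphi^4$ models, with site-dependent coefficients allowed, every field $g$ and every $b\ge0$ satisfy

$$\tfrac12[M_x(g+b)-M_x(g-b)]\le M_x(b),\qquad 0\le\langle\varphi_x;\varphi_y\rangle_g\le\langle\varphi_x\varphi_y\rangle_0 . \tag{4}$$

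This gives the case $\delta=0$ of the two theorems below, which is the best previous comparison known to us.

**Theorem 1.** *Let $d\ge1$ and $\lambda_0>0$. Let the law of $h_x$ be symmetric and unbounded, with $\mathbb E\,e^{\epsilon|h_x|}<\infty$ for some $\epsilon>0$. For every bounded interval of values of $m_0^2$ there is $\delta>0$ such that, for all $m_0^2$ in that interval, all finite $\Lambda$, all $x\in\Lambda$ and all sources $0\le j\le1$,*

$$0\le\mathbb E\,\langle\varphi_x\rangle_{h+j}\le\langle\varphi_x\rangle^\delta_j . \tag{5}$$

*For Gaussian disorder of variance $\sigma^2\le1$ one can take $\delta=e^{-C/\sigma^2}$.*

Integrating (5) along the ray from $0$ to $j$, or differentiating it at $j=0$, gives

$$1\le \exp\mathbb E\big[W(j,h)-W(0,h)\big]\le \frac{Z^\delta(j,0)}{Z^\delta(0,0)},\qquad \mathbb E\,\langle\varphi_x;\varphi_y\rangle_h\le\langle\varphi_x\varphi_y\rangle_0^\delta . \tag{6}$$

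**Theorem 2.** *In the model (1), let the law of $h_x$ be symmetric and unbounded. There are $H<\infty$ and $c>0$, depending only on $d$ and on an upper bound for $\beta$, such that $\delta=c\,\mathbb P(h_x\ge H)$ satisfies*

$$0\le\mathbb E\,\langle S_x\rangle_{\beta,\,h+j}\le\langle S_x\rangle_{(1-\delta)\beta,\,j} \tag{7}$$

*for all finite $\Lambda$, all $x\in\Lambda$ and all $0\le j\le1$.*

*Moments of the partition function* – We first examine what the moments can give. In this section $h$ is Gaussian with variance $\sigma^2$, $j=0$ and $k\ge2$. Then $\mathbb E[Z^k]$ is the partition function of $\Phi=(\varphi_1,\dots,\varphi_k)$ with action

$$\sum_iS(\varphi_i)-\frac{\sigma^2}2\sum_x\Big(\sum_i\varphi_{i,x}\Big)^2 .$$

Let $Z_k[\lambda']$ be the same integral with $\lambda_0\sum_i\varphi_i^4$ replaced by $\lambda'\|\Phi\|_2^4$. Ref. [9] shows that $Z_k[\lambda_0]\le\mathbb E[Z^k]\le Z_k[\lambda_0/k]$.

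Let $\phi$ be the component of $\Phi$ along $(1,\dots,1)/\sqrt k$, and $\psi$ the norm of the transverse part. The average of $\sum_i\varphi_i^4$ over transverse rotations is

$$\frac1k\Big[\phi^4+6\phi^2\psi^2+\frac{3(k-1)}{k+1}\psi^4\Big]\le\min\Big(1,\frac3k\Big)\|\Phi\|_2^4 .$$

This isotropic part also appears in Ref. [12]. The quadratic action is invariant under these rotations, so Jensen's inequality gives

$$Z_k[\min(1,3/k)\lambda_0]\le\mathbb E[Z^k]\le Z_k[\lambda_0/k]. \tag{8}$$

The two couplings now differ by a factor of at most $3$ instead of $k$.

Next, let $\phi_\perp=\sum_ie_i\varphi_i$, with $\sum_i e_i=0$ and $\sum_i e_i^2=1$. In the $k$-field theory the replicas are independent given $h$. The field $h$ has density proportional to $e^{-\mathcal H}$, where $\mathcal H=|h|^2/2\sigma^2-k\ln Z$. Denote this average by $\mathbb E_k$. For any test function $f$,

$$\langle(f,\phi_\perp)^2\rangle=\mathbb E_k\,\partial_f^2\ln Z=\frac{|f|^2}{k\sigma^2}-\frac1k\,\mathbb E_k(\partial_f\mathcal H)^2\le\frac{|f|^2}{k\sigma^2}. \tag{9}$$

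The second equality is an integration by parts. The transverse propagator is therefore bounded for all $m_0^2$, $\lambda_0$ and $d$. The transverse order required by the pattern proposed in Ref. [9] does not occur in any moment.

Finally, restricting every field to $[1,2]$ shows that $\mathbb E[Z^k]\ge \kappa^ke^{\sigma^2k^2|\Lambda|/2}$ for some $\kappa>0$. The distributional zeta-function series $\sum_k(-1)^{k+1}c^k\,\mathbb E[Z^k]/(k\,k!)$ thus diverges for every $c>0$, a possibility noted in Ref. [12]. Bounds on its terms cannot be summed, so from now on we work at fixed $h$.

*Free theory* – For $\lambda_0=0$ and $m_0^2>0$ one has $M(h+j)=(-\Delta+m_0^2)^{-1}(h+j)$, and (5) is an equality with $\delta=0$. Any gain must come from the interaction. Its origin is the identity

$$\tfrac12[V'(s+t)-V'(s-t)]=V'(t)+3\lambda s^2t . \tag{10}$$

Two copies of the field at $s\pm t$ feel an extra restoring force when their midpoint $s$ is away from zero. We must show that a large value of $h_v$ keeps the midpoint at $v$ away from zero, although the neighbouring fields are unbounded.

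*Interacting theory* – Fix $A\ge1$ with $|a|\le A$. Consider any model of the form (2) with site-dependent coefficients $\lambda_v\in[\lambda/8,\lambda]$ and $a_v\ge-A$. At zero field, integrate by parts at the site where $y=\langle\varphi_v^2\rangle$ is largest. This gives $\lambda y^2/8\le1+(A+2d)y$. By (4),

$$\operatorname{Var}\varphi_v\le C_0(d,\lambda,A)\quad\text{in every field.} \tag{11}$$

It follows that $\langle e^{\theta(\varphi_v-M_v)}\rangle\le e^{C_0\theta^2/2}$, so the third central moment is bounded. Hence there is $C_1=C_1(d,\lambda,A)\ge A$ such that

$$|\langle V'(\varphi_v)\rangle-\lambda M_v^3|\le C_1(1+|M_v|). \tag{12}$$

Take $\ell\ge1$ with $\lambda\ell^2\ge16(C_1+d)$, and put $H=2\lambda\ell^3$. With $|\cdot|$ the lattice distance, define

$$R_v=\max\Big\{4\ell,\ \max_{w\in\Lambda}2^{-|v-w|}\big(2|h_w|/\lambda\big)^{1/3}\Big\},\qquad K_v=\sum_{u\sim v}R_u .$$

Then $|h_v|\le\lambda R_v^3/2$ and $K_v\le4dR_v$. The set of *stiff* sites is

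$$\mathcal S=\{v:\ h_v\ge H,\ R_v=4\ell\}.$$

Each site receives a window $I_v=[s_v^-,s_v^+]$ and an even potential $V_v$:

- For $v\notin\mathcal S$, let $I_v=[-R_v,R_v]$ and $V_v=V$.
- For $v\in\mathcal S$, let $I_v=[\ell,R_v]$ and $V_v=V_*$, where $V_*'(\varphi)=\frac\lambda8\varphi^3+\frac\lambda4\ell^2\varphi$.

Let $M^{\mathcal S}$ be the magnetization of the model with potentials $V_v$ and no random field.

**Proposition.** *For every $h$, every $b\ge0$ and every $o\in\Lambda$,*

$$\tfrac12[M_o(h+b)-M_o(h-b)]\le M_o^{\mathcal S}(b). \tag{13}$$

The double induction used below is due to Ref. [8]. Closing it by a heat flow and a maximum principle is the method of Refs. [10,11]. The new ingredient is the system of windows, which we propagate through the induction together with (13).

*Step 1: the potentials.* For $t\ge0$ and $s\in I_v$ we have

$$\begin{aligned}\tfrac12[V'(s+t)-V'(s-t)]&\ge V_v'(t),\\ V'(s_v^++t)-h_v-K_v&\ge V_v'(t),\\ -V'(s_v^--t)+h_v-K_v&\ge V_v'(t).\end{aligned} \tag{14}$$

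To check this, note that $V'(R_v)\ge|h_v|+K_v$ at every site. For $v\notin\mathcal S$, use (10) and $V'(R_v+t)\ge V'(R_v)+V'(t)$.

For $v\in\mathcal S$, use $3s^2\pm3st+t^2\ge\max(3s^2/4,\,t^2/4)$. For $s\ge\ell$ it gives

$$\pm[V'(s\pm t)-V'(s)]\ge\tfrac\lambda8t^3+\big(\tfrac38\lambda\ell^2-A\big)t\ge V_*'(t).$$

The three inequalities follow, since also $h_v-K_v-V'(\ell)\ge\lambda\ell^3-(16d+A)\ell\ge0$.

*Step 2: the statement to be proved by induction.* A *state* consists of a set $\Gamma\subset\Lambda$ and, for each $v\in\Gamma$, numbers $b_v\ge0$, $\tau_v\ge0$, $c_v\in I_v$ and $g_v$, with

$$|g_v-h_v|\le\sum_{u\sim v,\ u\in\Lambda\setminus\Gamma}R_u .$$

It defines three systems on $\Gamma$, with the couplings of (2):

- The systems $\pm$ have potentials $U_v=V(\varphi)-g_v\varphi+\frac{\tau_v}2(\varphi-c_v)^2$ and fields $\pm b$.
- The system $0$ has potentials $U_v^0=V_v(\varphi)+\frac{\tau_v}2\varphi^2$ and field $b$.

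We claim that their magnetizations satisfy, for all $o\in\Gamma$,

$$\tfrac12(M_o^+-M_o^-)\le M_o^0,\qquad M_o^+-s_o^+\le M_o^0,\qquad s_o^--M_o^-\le M_o^0 . \tag{15}$$

The Proposition is the case $\Gamma=\Lambda$, $\tau=0$. We use lexicographic induction on $|\Gamma|$ and the number of sites with $b_v>0$.

*Step 3: the case $b=0$.* Here $M^0=0$ and $M^+=M^-=M$, so we must show that $M_v\in I_v$. Integration by parts gives

$$\langle V'(\varphi_v)\rangle+\tau_v(M_v-c_v)=g_v+\sum_{u\sim v,\ u\in\Gamma}M_u . \tag{16}$$

Suppose that $\max_u|M_u|/R_u$ exceeds $1$ and is attained at $v$. Then $M_v-c_v$ has the sign of $M_v$, and (12) and (16) give

$$\lambda|M_v|^3-2C_1|M_v|\le\tfrac12\lambda|M_v|^3+4d|M_v|.$$

This contradicts $|M_v|>4\ell$. Hence $|M_u|\le R_u$ everywhere.

If $v\in\mathcal S$ and $M_v<\ell$, the left side of (16) is at most $\lambda\ell^3+5C_1\ell$. The right side is at least $2\lambda\ell^3-16d\ell$, which is larger. So $M_v\in I_v$.

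*Step 4: heat flow at one site.* Pick $v$ with $b_v>0$. For each of the three systems, with $b_v$ reset to zero, let $p$ be the marginal density of $\varphi_v$. Put $q=(\ln p)'$. For $o\ne v$, put $f(y)=\langle\varphi_o\mid\varphi_v=y\rangle$.

Let $[\,\cdot\,]_{r,y}$ be the expectation for the density proportional to $p(\varphi)e^{-(\varphi-y)^2/2r}$, and define

$$B(r,y)=[q]_{r,y}=\frac{[\varphi]_{r,y}-y}{r},\qquad F(r,y)=[f]_{r,y}.$$

Both functions are ratios of solutions of the heat equation. They extend continuously to $r=0$, with values $q$ and $f$. With primes denoting $\partial_y$, they satisfy

$$\partial_rB=\tfrac12B''+BB',\qquad\partial_rF=\tfrac12F''+BF'. \tag{17}$$

For $0\le r\le T$ we have

$$F'\ge0,\qquad B'\le C,\qquad|B|+|F|\le C(1+|y|^3), \tag{18}$$

where in Steps 4 and 5 constants may depend on $T$ and on the state. These bounds are obtained as follows.

- By FKG and (11), $f$ is nondecreasing and Lipschitz. In particular $F'\ge0$.
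- The function $q'$ is minus the second derivative of the potential at $v$, plus the conditional variance of $\sum_{u\sim v}\varphi_u$. By (11), $q'\le C$, $yq(y)\le C$ and $|q|\le C(1+|y|^3)$.
- We have $B'=(\operatorname{Var}\varphi-r)/r^2$. For small $r$ the variance is at most $r/(1-Cr)$ by the Brascamp–Lieb inequality [13]. For larger $r$ we use (11).
- Integration by parts gives $[\varphi^4]=y[\varphi^3]+r[\varphi^3q]+3r[\varphi^2]$. Hence $[\varphi^4]\le C(1+y^4)$, which yields the growth bound.

For $s\in I_v$ and $t\ge0$, define

$$\begin{aligned}
\Xi_0&=\tfrac12[B^+(s+t)-B^-(s-t)]-B^0(t), & \Theta_0&=\tfrac12[F^+(s+t)-F^-(s-t)]-F^0(t),\\
\Xi_+&=B^+(s_v^++t)-B^0(t), & \Theta_+&=F^+(s_v^++t)-s_o^+-F^0(t),\\
\Xi_-&=-B^-(s_v^--t)-B^0(t), & \Theta_-&=s_o^--F^-(s_v^--t)-F^0(t).
\end{aligned}$$

For $r>0$, add $(\varphi-s)^2/2r$ to $U_v$ and $\varphi^2/2r$ to $U_v^0$, and set $b_v=t/r$. The result is again a state, because $I_v$ is convex. The functions $r\Xi$ and $\Theta$ are the left sides minus the right sides of (15) for this state, at the sites $v$ and $o$ respectively. For $\Xi_\pm$ and $\Theta_\pm$ one takes $s=s_v^\pm$.

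The limit $r\to\infty$ with $t=rb_v$ recovers the original state. It therefore suffices to show that all six functions are nonpositive.

At $t=0$ they are nonpositive by induction, since one fewer component of $b$ is positive.

At $r=0$, the field $\varphi_v$ is fixed at $s+t$, $s-t$ and $t$ in the three systems. This gives a state on $\Gamma\setminus\{v\}$, in which $g_u$ becomes $g_u+s$ and $b_u$ becomes $b_u+t$ for $u\sim v$. Induction gives $\Theta\le0$. In this smaller state,

$$\Xi_0=U_v^{0\prime}(t)-\tfrac12[U_v'(s+t)-U_v'(s-t)]+\sum_{u\sim v}\big[\tfrac12(M_u^+-M_u^-)-M_u^0\big],$$

which is nonpositive by (14) and induction. Similarly,

$$\Xi_+=U_v^{0\prime}(t)-U_v'(s_v^++t)+\sum_{u\sim v}(M_u^+-M_u^0)\le V_v'(t)-V'(s_v^++t)+h_v+K_v\le0 .$$

Here we used $c_v\le s_v^+$, the bound $M_u^+-M_u^0\le R_u$ and the constraint on $g_v$. The third line of (14) gives $\Xi_-\le0$ in the same way.

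*Step 5: maximum principle.* Let $\Psi(r,s,t)\le C(1+t^3)$ be one of these functions. Suppose that, wherever $\Psi>0$,

$$\partial_r\Psi\le\tfrac12\partial_t^2\Psi+\gamma\,\partial_t\Psi+\kappa\,\partial_s\Psi+C\Psi, \tag{19}$$

with $\gamma\le C(1+t)$, $\kappa\le0$ at $s=s_v^+$, and $\kappa\ge0$ at $s=s_v^-$. Then $\Psi\le0$.

Indeed, otherwise $e^{-Kr}\Psi/(1+t^4)$ has a positive maximum on $[0,T]\times I_v\times[0,\infty)$, at a point with $r,t>0$. At that point

$$\partial_r\Psi\ge K\Psi,\qquad \partial_t\Psi=\frac{4t^3\Psi}{1+t^4},\qquad \partial_t^2\Psi\le\frac{12t^2\Psi}{1+t^4},\qquad \kappa\,\partial_s\Psi\le0 .$$

This contradicts (19) for large $K$.

We now verify (19) for the six functions in turn. The growth conditions always follow from (18). By (17),

$$\partial_r\Xi_\pm=\tfrac12\partial_t^2\Xi_\pm\pm B^\pm\partial_t\Xi_\pm+B^{0\prime}\,\Xi_\pm ,$$

so $\Xi_\pm\le0$. Next,

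$$\partial_r\Xi_0=\tfrac12\partial_t^2\Xi_0+\tfrac12(B^+-B^-)\,\partial_t\Xi_0+\tfrac12(B^++B^-)\,\partial_s\Xi_0+B^{0\prime}\,\Xi_0 .$$

The coefficient of $\partial_s\Xi_0$ equals $\Xi_+-\Xi_0$ at $s=s_v^+$, and $\Xi_0-\Xi_-$ at $s=s_v^-$. It has the required signs wherever $\Xi_0>0$. Hence $\Xi_0\le0$.

Since $F'\ge0$ and $\Xi_\pm\le0$, we have $\partial_r\Theta_\pm\le\frac12\partial_t^2\Theta_\pm+B^0\partial_t\Theta_\pm$. Hence $\Theta_\pm\le0$.

Finally, the interval $[B^+-B^0,\,B^-+B^0]$ is nonempty because $\Xi_0\le0$. Let $\kappa$ be its point nearest to zero. Then $\kappa\le0$ at $s_v^+$ and $\kappa\ge0$ at $s_v^-$, because $\Xi_\pm\le0$. Using $B^+\le\kappa+B^0$, $B^-\ge\kappa-B^0$ and $F'\ge0$, we obtain

$$\partial_r\Theta_0\le\tfrac12\partial_t^2\Theta_0+B^0\partial_t\Theta_0+\kappa\,\partial_s\Theta_0 .$$

So $\Theta_0\le0$, and the Proposition is proved. ∎

*Bounds in partition functions* – By the symmetry of the disorder,

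$$\mathbb E\,M_o(h+j)=\tfrac12\,\mathbb E\,[M_o(h+j)-M_o(h-j)] .$$

This is nonnegative by FKG, and at most $\mathbb E\,M_o^{\mathcal S}(j)$ by (13). It remains to trade the sparse stiff sites for a uniform mass, in the spirit of the enhancement arguments of Ref. [14]. The Griffiths inequalities do not suffice, since $V_*$ has a smaller quartic coefficient than $V$.

*Step 6: the effect of one site.* Consider a model with source $0\le j\le1$ in which each site has potential $V_*$ or $V+\mu\varphi^2/2$ with $\mu\in[0,1]$. Each of these potentials satisfies

$$\varphi\, U'(\varphi)\ge\tfrac\lambda8\varphi^4-A\varphi^2 . \tag{20}$$

From here on, constants are independent of $\ell$, $\Lambda$, $j$ and the choice of potentials.

Fix $o$ and $v$. Let $\langle\cdot\rangle'$ be the expectation on $\Lambda\setminus\{v\}$, and let $X=j_v+\sum_{u\sim v}\varphi_u$. If $v$ is given an even single-site probability measure $\nu$, then

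$$\langle\varphi_o\rangle=M'+G(\nu),\qquad G(\nu)=\frac{\int N\,d\nu}{\int D\,d\nu},\qquad D(y)=\langle\cosh yX\rangle' . \tag{21}$$

For $o\ne v$, we have $M'=\langle\varphi_o\rangle'$ and $N(y)=\langle\varphi_o;\cosh yX\rangle'$. For $o=v$, we have $M'=0$ and $N(y)=y\langle\sinh yX\rangle'$.

By the Griffiths inequalities, $N(y)=ny^2+\cdots$ is a series in $y^2$ with nonnegative coefficients. We claim that

$$ny^2\le N(y)\le Cny^2e^{Cy^2},\qquad1\le D(y)\le Ce^{Cy^2}. \tag{22}$$

Only the upper bounds need proof, and we may take $y\ge0$. Following Ginibre [15], take two independent copies $\varphi,\tilde\varphi$ on $\Lambda\setminus\{v\}$, and set

$$\xi=\tfrac12(\varphi+\tilde\varphi),\qquad\zeta=\tfrac12(\varphi-\tilde\varphi),\qquad\rho_w=\varphi_w^2+\tilde\varphi_w^2 .$$

Put $X_\xi=j_v+\sum_{u\sim v}\xi_u$ and $X_\zeta=\sum_{u\sim v}\zeta_u$. Then

$$N=2\langle\zeta_o\sinh yX_\xi\,\sinh yX_\zeta\rangle\quad(o\ne v),\qquad N=y\langle\sinh yX_\xi\,\cosh yX_\zeta\rangle\quad(o=v).$$

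Given all the magnitudes $|\xi_w|$ and $|\zeta_w|$, the signs of $\xi$ and of $\zeta$ form two independent Ising ferromagnets. We represent the source by a ghost spin fixed to $+1$.

In an Ising ferromagnet, for odd $m$,

$$\langle S_oS_{u_1}\cdots S_{u_m}\rangle\le\sum_i\langle S_oS_{u_i}\rangle ,$$

since in the random-cluster representation [16] the site $o$ must be connected to some $u_i$. We apply this termwise to the series for $\sinh$, with the ghost in place of $o$ for the $\xi$ system. The result is

$$N(y)\le y^2\langle Pe^{yY}\rangle,\qquad D(y)\le\langle e^{yY}\rangle,\qquad Y=1+\sum_{u\sim v}\rho_u^{1/2}. \tag{23}$$

Here $P=2\zeta_oX_\xi X_\zeta$ if $o\neq v$, and $P=X_\xi$ if $o=v$. In both cases $\langle P\rangle=n$.

We have $e^{yY}\le Ce^{Cy^2}(1+\sum_{u\sim v}e^{\rho_u})$. So (22) follows once we show that, for every monomial $Q$ in $\xi,\zeta$ of degree at most three,

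$$L(e^{\rho_w})\le C\,L(1),\qquad\text{where } L(\cdot)=\langle Q\,\cdot\,\rangle . \tag{24}$$

The functional $L$ is positive on functions of the magnitudes, by the first Griffiths inequality. Integration by parts with $\xi_w\partial_{\xi_w}+\zeta_w\partial_{\zeta_w}$ gives

$$\begin{aligned}&L\big(e^{\rho_w}[\varphi_wU'(\varphi_w)+\tilde\varphi_wU'(\tilde\varphi_w)]\big)\\&\quad=L\Big(e^{\rho_w}\Big[2+\deg_wQ+2\rho_w+2j_w\xi_w+2\sum_{u\sim w}(\xi_w\xi_u+\zeta_w\zeta_u)\Big]\Big).\end{aligned}$$

Each signed term on the right is a bond energy $JS_uS_w$ of one of the two Ising systems. For any product of spins $S_E$, the second Griffiths inequality gives $\langle S_E\rangle\ge\langle S_ES_uS_w\rangle\tanh J$. Such a term may therefore be replaced by $J\coth J\le1+J$.

Using (20) and $\rho_ue^{\rho_w}\le\rho_ue^{\rho_u}+\rho_we^{\rho_w}$, we obtain

$$\max_wL(\rho_w^2e^{\rho_w})\le C\max_wL\big((1+\rho_w)e^{\rho_w}\big).$$

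For every $\varepsilon>0$ we have $(1+\rho)e^\rho\le\varepsilon\rho^2e^\rho+C_\varepsilon$. This proves (24), and hence (22).

Let $\nu_\mu\propto e^{-V-\mu\varphi^2/2}d\varphi$ and $\nu_*\propto e^{-V_*}d\varphi$. From (22),

$$G(\nu_0)\ge cn,\qquad|\partial_\mu G(\nu_\mu)|\le Cn,\qquad G(\nu_*)\le Cn/\ell^2 .$$

For large $\ell$ it follows that

$$G(\nu_*)\le\tfrac12G(\nu_0),\qquad G(\nu_\delta)\ge(1-C_2\delta)\,G(\nu_0)\quad(0\le\delta\le1), \tag{25}$$

with a constant $C_2\ge1$. In particular, $M_o^{\mathcal S}(j)$ decreases as $\mathcal S$ grows.

*Step 7: the disorder average.* For $w\in\Lambda$, let

$$\mathcal B_w=\{v\in\mathbb Z^d:\ |h_w|>16H\,8^{|v-w|}\}.$$

These sets are independent, and each is empty or a ball centred at $w$. The stiff sites are the sites outside $\bigcup_w\mathcal B_w$ at which $h_v\ge H$.

Let $\mathcal B_w'$ contain each $v$ independently with probability $\frac12\,3^{-d}\,2^{-|v-w|}$. It contains the ball of radius $m$ about $w$ with probability at least $e^{-C(m+1)^{d+1}}$. For large $H$, this exceeds $\mathbb P(|h_w|>16H8^m)$ for every $m\ge0$. We may therefore couple the sets so that $\mathcal B_w\subset\mathcal B_w'$, independently for different $w$. The union $\bigcup_w\mathcal B_w'$ contains each site independently, with probability at most $1/2$.

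Given the sets $\mathcal B_w$, the fields $h_v$ remain independent. Outside $\bigcup_w\mathcal B_w$, each is at least $H$ with probability at least $\mathbb P(H\le h_v\le16H)$. Thus $\mathcal S$ stochastically dominates a Bernoulli set of density

$$\varrho=\tfrac12\,\mathbb P(H\le h_v\le16H).$$

Since the law is symmetric and unbounded, we can choose $\ell$ as large as required with $\varrho>0$.

By monotonicity, $\mathbb E\,M_o^{\mathcal S}(j)$ is at most the average over this Bernoulli set. With $\delta=\varrho/2C_2$, Eq. (25) gives

$$\varrho\,G(\nu_*)+(1-\varrho)\,G(\nu_0)\le G(\nu_\delta).$$

We can therefore replace the random potentials by $V+\delta\varphi^2/2$, one site at a time, without decreasing the average. This proves (5).

For Gaussian disorder with $\sigma\le1$, a single $H$ serves for all $\sigma$, and $\varrho\ge e^{-C/\sigma^2}$. Theorem 1 is proved. ∎

*Ising spins* – For the model (1), let $\mathcal S=\{v:h_v\ge H\}$, which is a Bernoulli set. In the comparison system $0$, a site $v\in\mathcal S$ takes the values $0,+1,-1$ with weights $1,z_v,z_v$. All other sites carry Ising spins.

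Put $\bar b=1+2d\beta$. A state now consists of $\Gamma\subset\Lambda$, a field $g$, a field $b\ge0$ and weights $z_v\in(0,1]$, such that

$$g_v\ge H,\qquad b_v-\ln z_v+\beta\deg_\Gamma v\le\bar b\qquad(v\in\mathcal S\cap\Gamma).$$

The systems $\pm$ are Ising models in the fields $g\pm b$, and the system $0$ has field $b$. We prove $\frac12(M_o^+-M_o^-)\le M_o^0$ by the same induction as before. The case $b=0$ is trivial.

Pick $v$ with $b_v>0$. The identity

$$e^{b_vS_v}=e^{-b_v|S_v|}+2\sinh(b_v)\,\mathbf 1_{S_v=1}$$

writes the system $0$ as a mixture of two systems:

- With some weight $\alpha$, the field $b_v$ is reset to zero and, if $v\in\mathcal S$, $z_v$ becomes $z_ve^{-b_v}$.
- With weight $1-\alpha$, the spin is fixed at $S_v=1$. This removes $v$ and adds $\beta$ to the neighbouring $b_u$.

Both operations preserve the constraints.

Let $p_\pm$ be the probability of $S_v=\pm1$ in the system $\pm$ with $b_v$ reset to zero, and let $\omega=e^{2b_v}-1$. It suffices to find $\eta$, nonnegative if $v\in\mathcal S$, such that

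$$1+p_\pm(e^{\pm2\eta}-1)\ge\alpha(1+p_\pm\omega)\quad\text{for both signs}. \tag{26}$$

Indeed, consider the mixture that has $b_v=0$ and field $g_v+\eta$ with weight $\alpha$, and $S_v=\pm1$ with weight $1-\alpha$. Condition (26) says that $S_v=\pm1$ is no more likely in the system $\pm$ than in this mixture. FKG and the induction hypothesis then give the claim.

For $v\notin\mathcal S$, finding $\eta$ is the key step of Ref. [8], which we repeat. Here $\alpha=1/(1+p_0\omega)$, where $p_0$ is the probability of $S_v=1$ in the system $0$ with $b_v=0$. By induction, $p_0\ge(p_++p_-)/2$. Hence

$$\alpha(1+p_\pm\omega)\le1\pm\theta,\qquad\theta=\frac{(p_+-p_-)\,\omega}{2+(p_++p_-)\,\omega}.$$

If $p_+\ge p_-$, choose $\eta\ge0$ with $p_+(e^{2\eta}-1)=\theta$. Then $p_-(1-e^{-2\eta})\le\theta$, and (26) holds. The other case is symmetric.

For $v\in\mathcal S$, take $\eta=b_v$. The upper sign in (26) is immediate, and the lower sign holds if $1-\alpha\ge2p_-\omega$. The constraints bound the local field by $\bar b$ and give $z_v\ge e^{-\bar b}$. Therefore

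$$1-\alpha=\omega\, e^{-2b_v}\,\mathbb P^0(S_v=1)\ge c\,\omega,\qquad p_-\le e^{-2(H-2d\beta)} .$$

So (26) holds once $H$ is large. Taking $g=h$, $b=j$ and $z=1$ gives the analogue of (13).

Equations (21) and (23) hold for these spins with $X=j_v+\beta\sum_{u\sim v}S_u$ and $Y=\bar b$, so (22) holds as well. A site of $\mathcal S$ has

$$G=\frac{2N(1)}{1+2D(1)}\le(1-c)\frac{N(1)}{D(1)},$$

while an Ising site has $G=N(1)/D(1)$. By the convexity of $N$ and (22), a spin with values $\pm(1-\delta)$ has

$$G\ge\frac{N(1)-\delta N(2)}{D(1)}\ge(1-C\delta)\frac{N(1)}{D(1)} .$$

For $\delta=c'\,\mathbb P(h_v\ge H)$ with $c'$ small, we may again replace the sites one at a time, now by spins $\pm(1-\delta)$. The resulting magnetization is $(1-\delta)\langle S_o\rangle_{(1-\delta)^2\beta,\,(1-\delta)j}$. By the Griffiths inequalities this is at most the right side of (7). Theorem 2 is proved. ∎

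*Conclusions* – Our main result is Eq. (6): the quenched generating functional is bounded by that of a pure theory with a strictly larger mass. Unlike bounds on individual moments, this restricts the phase transition.

For $d\ge2$, let $m_c^2$ be the infimum of the values of $m_0^2$ at which the pure susceptibility $\chi$ is finite. Above $m_c^2$ the pure two-point function decays exponentially [17]. By Theorem 1 there is $\delta>0$ such that, for all $m_0^2>m_c^2-\delta$ and uniformly in $\Lambda$,

$$\mathbb E\,\langle\varphi_x;\varphi_y\rangle_h\le Ce^{-c|x-y|},\qquad\mathbb E\,\langle\varphi_x\rangle_{h+j}\le\chi(m_0^2+\delta)\,j$$

for constant $0\le j\le1$. Here $C$ and $c$ may depend on $m_0^2$. The disordered system thus has finite correlation length and no spontaneous magnetization on an interval where the pure susceptibility is infinite.

In the same way, Theorem 2 and the sharpness of the pure transition [18] give $T_c(\sigma)<T_c(0)$ for the Gaussian RFIM, for every $\sigma>0$. To our knowledge neither statement was previously available for weak disorder in $d\ge3$. Since $T_c(\sigma)\to T_c(0)$ as $\sigma\to0$ in those dimensions [6], the shift must vanish with the disorder.

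The results have clear limits. They concern the lattice theory at fixed spacing, and they do not determine the order or the exponents of the transition. The proof uses rare large fields, so it does not cover bounded laws such as the bimodal one. For the same reason it gives a shift $e^{-C/\sigma^2}$, whereas crossover scaling suggests a power of $\sigma$ [19].
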